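\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pdiv}{\mathscr{G}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fS}{\mathfrak{S}}
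\newcommand{\hS}{\widehat{\mathfrak{S}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\loc}{M^{\mathrm{loc}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Mod-$p$ isogeny classes and lines in $p$-adic period domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem on the Kisin--Pappas integral models of Shimura varieties of Hodge type: the mod $p$ isogeny classes have the shape predicted by Langlands and Rapoport, and each contains the reduction of a special point. The first assertion is proved without the residually split hypothesis, and the second for all groups that are quasi-split at $p$.

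We use neither the connected components of affine Deligne--Lusztig varieties nor diamonds. In their place, a Vandermonde determinant shows that any two classical points of the period domain are joined by a path inside a line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To compute the zeta function of a Shimura variety by the method of Langlands and Kottwitz, one must first describe its points over finite fields in terms of group theory. The expected answer was formulated in \cite{LR}, and in \cite{Ra} for parahoric level. Let $(G,X)$ be a Shimura datum and $\rmK_p\subset G(\Q_p)$ a parahoric subgroup. Write $\sS_{\rmK_p}(G,X)$ for the limit, over compact open subgroups $\rmK^p\subset G(\A_f^p)$, of suitable integral models of level $\rmK_p\rmK^p$. The conjecture asserts that $\sS_{\rmK_p}(G,X)(\Fpbar)$ is a disjoint union of sets
$$S(\phi)=\varprojlim_{\rmK^p}I_\phi(\Q)\backslash X_p(\phi)\times X^p(\phi)/\rmK^p,$$
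where $X_p(\phi)$ is a union of affine Deligne--Lusztig varieties and $X^p(\phi)$ is a $G(\A_f^p)$-torsor. For a datum of Hodge type these sets should be the isogeny classes. At hyperspecial level, the isogeny classes were described by Kottwitz \cite{Ko1} for PEL type and by Kisin \cite{Ki3} for Hodge type.

Throughout the paper we make the following assumptions.
\begin{itemize}
\item[$(*)$] The prime $p$ is odd, $(G,X)$ is of Hodge type, $G_{\Q_p}$ splits over a tame extension, $p\nmid|\pi_1(G_{\mathrm{der}})|$, and $\rmK_p=\G(\Z_p)$ for a parahoric group scheme $\G$ which is the full stabilizer of a point in the extended building.
\end{itemize}
Integral models in this setting were constructed by Kisin and Pappas \cite{KP}. A point $x$ of the special fiber gives an abelian variety $\cA_x$ with tensors in its $\ell$-adic and crystalline cohomology. Two points are isogenous if some quasi-isogeny matches these tensors. We write $I_x$ for the group of such quasi-isogenies from $\cA_x$ to itself, and $b\sigma$ for the Frobenius of its Dieudonn\'e module. The set $X(\sigma(\{\mu\}),b)$, which plays the role of $X_p(\phi)$, is defined in \S2.2. Our aim is a simple proof of the following theorem.

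\begin{thm}\label{main}
Assume $(*)$ and let $x\in\sS_{\rmK_p}(G,X)(\Fpbar)$.

i) The isogeny class of $x$ is in bijection with
$$\varprojlim_{\rmK^p}I_x(\Q)\backslash X(\sigma(\{\mu\}),b)\times G(\A_f^p)/\rmK^p,$$
compatibly with the actions of Frobenius, $Z_G(\Q_p)$ and $G(\A_f^p)$.

ii) If $G_{\Q_p}$ is quasi-split, the isogeny class of $x$ contains the reduction of a special point.
\end{thm}

Residually split groups are quasi-split, and for them this is the main theorem of Zhou \cite{Zh}. His proof rests on a bound for the set of connected components of $X(\sigma(\{\mu\}),b)$ at Iwahori level \cite{HZ}. It reaches all components by lifting isogenies in various Levi subgroups, and then passes to other parahorics by constructing maps between the integral models.

In the generality above, the theorem is due to Gleason, Lim and Xu \cite{GLX}. They determine the connected components in all cases and insert the answer into Zhou's argument. Their tools are moduli spaces of shtukas, specialization maps for v-sheaves, crystalline representations with large image, and the connectedness of $p$-adic period domains. This connectedness was conjectured by Hartl \cite{Ha}, who established it for the larger weakly admissible locus. Gleason and Louren\c{c}o \cite{GL} proved it by estimating $\ell$-cohomological dimensions of strata in stacks of bundles on the Fargues--Fontaine curve. For related results on more general integral models see \cite{PR} and \cite{ShW}.

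From \cite{GLX} we take the idea that the period domain controls the problem. However, we prove its connectedness directly, and we compute no set of components. Let $\cF$ be the variety of filtrations of type $\mu$ on the isocrystal of $x$. Both parts of Theorem \ref{main} are deduced from one statement.

\begin{thm}\label{second}
Every weakly admissible classical point of $\cF$ is the Hodge filtration of a point of the Shimura variety whose reduction is isogenous to $x$.
\end{thm}

The precise form is Theorem \ref{realize}. Let $\cF^a$ be the period domain, an open subset of the Berkovich space of $\cF$. The proof has two steps.

1) The filtrations which come from the Shimura variety fill out a non-empty open and closed subset of $\cF^a$. The reason is that $\cF$ and the Shimura variety are smooth of the same dimension.

2) The space $\cF^a$ is connected. Indeed, any two classical points lie on a line $t\mapsto(1+t\xi)y_0$. Along it the associated bundles on the Fargues--Fontaine curve are the kernels of a pencil of maps. A Vandermonde argument shows that for each $t$, only finitely many of the multiples $ct$ with $c\in\Q_p$ are inadmissible. But the Gauss points of the discs centered at $0$ are fixed by the infinite group $\Z_p^\times$. So they are all admissible, and they form the required path.

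Step 2) is the new ingredient, and it takes about a page. Its inputs are the classification of vector bundles on the curve and the standard facts about the period map for $p$-divisible groups \emph{without} additional structure. Neither step involves the parahoric. We do not recover the results of \cite{GL} for arbitrary groups and cocharacters, nor the computation of components in \cite{GLX}.

The paper is arranged as follows. Section 2 fixes notation. Sections 3 and 4 show that each point of $X(\sigma(\{\mu\}),b)$ lifts to a $p$-divisible group with tensors. These results are also in \cite{Zh}, and we give short proofs of them. Section 5 carries out step 2). Section 6 carries out step 1) and proves part i) of Theorem \ref{main}. Section 7 proves part ii), following the outline of \cite[\S2]{Ki3}.

\section{Preliminaries}

\subsection{}
Let $k=\Fpbar$, $\Ok_L=W(k)$ and $L=\Ok_L[1/p]$, with Frobenius $\sigma$. Fix embeddings $\overline{\Q}\subset\overline{\Q}_p\subset\Lbar$ of algebraic closures and put $\Gamma=\Gal(\overline{\Q}_p/\Q_p)$. Let $E\subset\overline{\Q}_p$ be the completion of the reflex field, $\F_q$ its residue field with $q=p^r$, and $\breve E=EL$. The letter $K$ always denotes a finite extension of $\breve E$ in $\Lbar$, which we enlarge when necessary. Dieudonn\'e modules are contravariant and are denoted by $\D$.

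Fix a Hodge embedding $(G,X)\to(GSp(V,\psi),S^\pm)$ and a lattice $V_{\Z_{(p)}}\subset V$ on which $\psi$ is integral, as in the construction of \cite[2.3.15, \S4.1]{KP}. Let $\dim V=2n$ and let $\Lambda$ be the dual of $V_{\Z_p}$. Then $\G$ is the closed subgroup of $GL(\Lambda)$ fixing a family of tensors $s_\alpha\in V_{\Z_{(p)}}^\otimes\subset\Lambda^\otimes$. It contains the scalars, since $G$ contains the image of the weight homomorphism.

Let $\{\mu\}$ be the conjugacy class of the inverse of the Hodge cocharacter. It is minuscule and acts on $\Lambda$ with weights $0$ and $1$. Let $\Gr$ be the Grassmannian of rank $n$ summands of $\Lambda$. The weight one spaces of the members of $\{\mu\}$ form a closed $G$-orbit $\cF\subset\Gr_E$. It is smooth, of the same dimension as the Shimura variety.

\subsection{}
Choose a maximal split torus of $G_L$ whose apartment contains the point defining $\G$, and an alcove having that point in its closure. Let $T$ be the centralizer of this torus, $W_0$ the relative Weyl group and $W$ the Iwahori Weyl group. Each $\lambda\in X_*(T)$ gives a translation $t_\lambda\in W$. If $K/L$ is Galois and splits $T$, we have the homomorphism
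$$r_\lambda=\mathrm{Nm}_{K/L}\circ\lambda:\mathrm{Res}_{K/L}\mathbb{G}_m\to T.$$
By functoriality of the Kottwitz homomorphism \cite[\S7]{Ko2}, $r_\lambda(\Ok_K^\times)\subset\G(\Ok_L)$, and $r_\lambda(\varpi)$ represents $t_\lambda$ for any uniformizer $\varpi$ of $K$.

Take $\mu\in X_*(T)$ dominant for a Borel subgroup of $G_L$. The admissible set $\Adm(\{\mu\})$ consists of the $w\in W$ with $w\le t_\lambda$ for some $\lambda\in W_0\mu$. Put
$$\cC=\bigcup_{w\in\Adm(\{\mu\})}\G(\Ok_L)\dot w\G(\Ok_L),$$
and for $b\in G(L)$ put
$$X(\sigma(\{\mu\}),b)=\{g\in G(L)/\G(\Ok_L)\mid g^{-1}b\sigma(g)\in\sigma(\cC)\}.$$

\section{Local models of Shimura varieties}

\subsection{}
In this section we express the set $\cC$ in terms of filtrations. Let $\loc$ be the closure of $\cF$ in $\Gr_{\Ok_E}$, and let $\fS=\Ok_L[[u]]$. We use two facts from the construction of the integral models.

\begin{thm}\label{KPlocal}
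i) The scheme $\loc\otimes\Ok_{\breve E}$ is normal. The number of $\G(k)$-orbits on $\loc(k)$ equals the number of double cosets in $\cC$.

ii) Every $\G$-torsor on the complement of the closed point in $\Spec\fS$ is trivial.
\end{thm}

For i), $\loc$ is the Pappas--Zhu local model by \cite[2.3.15, 2.3.16]{KP}. That model is normal, and its special fiber is the union of the Schubert cells indexed by the admissible double cosets \cite[Theorems 9.1, 9.3]{PZ}. Their number is the same for $\mu$ and $\mu^{-1}$. Part ii) is \cite[Proposition 1.4.3]{KP}; a group of Hodge type has no factor of type $E_8$.

\subsection{}
We identify $\Gr(k)$ with a set of lattices between $p\Lambda_{\Ok_L}$ and $\Lambda_{\Ok_L}$ by taking preimages. Given $K$ and a uniformizer $\varpi$, let $e\in\fS$ be the Eisenstein polynomial of $\varpi$ over $L$, scaled by a unit so that $e(0)=p$. The completed local ring of $\fS$ at $(e)$ is $\hS=K[[u-\varpi]]$.

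Let $\lambda\in\{\mu\}$ be defined over $K$. Let $y\in\cF(K)$ be its weight one space and $\overline y\in\loc(k)$ the reduction of $y$. Set
$$\fN_y=\ker(\Lambda_\fS\to\Lambda_K/y).$$

\begin{lemma}\label{h}
There is an element $h\in\G(\fS[1/e])$ lying in $e\lambda(e)^{-1}G(\hS)$. For any such $h$ we have $h\Lambda_\fS=\fN_y$ and $h(0)\Lambda_{\Ok_L}=\overline y$.
\end{lemma}

\begin{proof}
(Compare \cite[Lemma 3.2.6]{KP}.) Glue the trivial $\G$-torsors over $\fS[1/e]$ and $\hS$ by $e\lambda(e)^{-1}$. The result is trivial by Theorem \ref{KPlocal} ii), and a trivialization gives $h$.

The quotient $\Lambda_\fS/\fN_y$ is a free $\Ok_K$-module. It thus has projective dimension one over $\fS$, and $\fN_y$ is free. The free modules $\fN_y$ and $h\Lambda_\fS$ agree over $\fS[1/e]$ and over $\hS$. So they agree at every prime of height one, and are equal. Finally, the image of $\fN_y$ under $u\mapsto0$ is the lattice $\overline y$.
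\end{proof}

\begin{prop}\label{adm}
An element $c\in G(L)$ lies in $\cC$ if and only if $pc^{-1}\Lambda_{\Ok_L}\in\loc(k)$.
\end{prop}

\begin{proof}
First let $c=r_\lambda(\varpi)$ with $\lambda\in W_0\mu$. Since $r_\lambda(\Ok_K^\times)\subset\G(\Ok_L)$, the map $r_\lambda$ extends to a homomorphism $\mathrm{Res}_{\Ok_K/\Ok_L}\mathbb{G}_m\to\G_{\Ok_L}$ by \cite[1.7.6]{BT}. The element $\varpi-u$ is a unit of $\Ok_K\otimes_{\Ok_L}\fS[1/e]$, so
$$h=e\cdot r_\lambda(\varpi-u)^{-1}\in\G(\fS[1/e]).$$
Over $\hS[1/e]$ we have
$$r_\lambda(\varpi-u)=\prod_{\gamma\in\Gal(K/L)}(\gamma\lambda)(\gamma\varpi-u)\in\lambda(e)T(\hS),$$
because $\gamma\varpi-u$ is a unit of $\hS$ for $\gamma\ne1$. As $h(0)=pc^{-1}$, Lemma \ref{h} gives $pc^{-1}\Lambda_{\Ok_L}\in\loc(k)$.

Now $g\mapsto pg\Lambda_{\Ok_L}$ is a morphism from the Witt vector affine flag variety of $\G$ to the Witt vector affine Grassmannian of $GL(\Lambda)$ \cite[\S1.4]{Zhu}. The perfection of $\Gr_k$ is closed in the latter. The preimage of $\loc(k)$ is therefore closed and $\G(\Ok_L)$-stable, and we have shown that it contains each $t_\lambda^{-1}$. If $w\le t_\lambda$, the Schubert cell of $w^{-1}$ lies in the closure of that of $t_\lambda^{-1}$. This proves the ``only if'' direction.

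The stabilizer of $\Lambda_{\Ok_L}$ in $G(L)$ is $\G(\Ok_L)$. Hence $c\mapsto pc^{-1}\Lambda_{\Ok_L}$ is an injection from double cosets to $\G(\Ok_L)$-orbits of lattices. By Theorem \ref{KPlocal} i), the double cosets in $\cC$ account for all the orbits in $\loc(k)$. This proves the converse.
\end{proof}

\section{$p$-divisible groups}

\subsection{}
Extend $\sigma$ to an endomorphism $\varphi$ of $\fS$ by $u\mapsto u^p$. A Breuil--Kisin module is a finite free $\fS$-module $\fM$ with an isomorphism $F:\varphi^*\fM[1/e]\to\fM[1/e]$. The following theorem is due to Kisin; see \cite[2.2.7]{Ki1}, \cite[1.2.1, 1.4.2]{Ki2} and \cite[Theorem 3.3.2]{KP}.

\begin{thm}\label{BK}
There is a fully faithful tensor functor $U\mapsto\fM=\fM(U)$ from Galois stable lattices in crystalline representations of $\Gal(\Lbar/K)$ to Breuil--Kisin modules, with the following properties.

i) There are natural isomorphisms, compatible with tensor operations,
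$$D_{\mathrm{cris}}(U[1/p])\cong\varphi^*(\fM/u\fM)[1/p],\qquad D_{\mathrm{dR}}(U[1/p])\cong\varphi^*\fM\otimes_\fS K,$$
and $U\otimes_{\Z_p}\Ok_{\widehat{\cE^{ur}}}\cong\fM\otimes_\fS\Ok_{\widehat{\cE^{ur}}}$. Here $\Ok_{\widehat{\cE^{ur}}}$ is a certain $\fS$-algebra which is faithfully flat over $\Z_p$.

ii) If $e\fM\subset F(\varphi^*\fM)\subset\fM$, then $\fM=\fM(T_p\pdiv^\vee)$ for a $p$-divisible group $\pdiv$ over $\Ok_K$. In this case i) identifies $\D(\pdiv_k)$ with $\varphi^*(\fM/u\fM)$, compatibly with Frobenius, and the Hodge filtration with the image of $F^{-1}(e\fM)$.
\end{thm}

\subsection{}
The construction in the next proof is that of \cite[\S4]{Zh}.

\begin{prop}\label{lift}
Let $b\in\sigma(\cC)$. There are a $p$-divisible group $\pdiv$ over some $\Ok_K$ and an identification $\D(\pdiv_k)=(\Lambda_{\Ok_L},b\sigma)$ such that:

i) The Hodge filtration of $\pdiv$ on $\D(\pdiv_k)\otimes K=\Lambda_K$ lies in $\cF(K)$.

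ii) The $s_\alpha$ are the crystalline realizations of tensors $s_{\alpha,p}\in(T_p\pdiv^\vee)^\otimes$, and $(T_p\pdiv^\vee,s_{\alpha,p})\cong(\Lambda,s_\alpha)$.
\end{prop}

\begin{proof}
Write $b=\sigma(c)$. By Proposition \ref{adm} and the flatness of $\loc$, the lattice $pc^{-1}\Lambda_{\Ok_L}$ is the reduction of some $y\in\cF(K)$. Take $h$ as in Lemma \ref{h}. After multiplying it on the right by an element of $\G(\Ok_L)$, we have $h(0)=pc^{-1}$.

Put $\fM=\Lambda_\fS$, so that $\varphi^*\fM=\Lambda_\fS$, and put $F=eh^{-1}$. Since $e\Lambda_\fS\subset h\Lambda_\fS\subset\Lambda_\fS$, Theorem \ref{BK} ii) provides $\pdiv$. The Frobenius of $\D(\pdiv_k)$ is $\sigma(F(0))\sigma=b\sigma$.

The $s_\alpha$ are fixed by $F$, so by full faithfulness they come from Galois invariant tensors $s_{\alpha,p}$. Both $D_{\mathrm{dR}}$ and $D_{\mathrm{cris}}\otimes_LK$ are identified with $\Lambda_K$, and in both the realization of $s_{\alpha,p}$ is $s_\alpha$. The canonical isomorphism between them is therefore an element of $G(K)$. The filtration on $D_{\mathrm{dR}}$ is $y$, because $F^{-1}(e\fM)=\fN_y$. This proves i).

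The $\Z_p$-scheme of isomorphisms $(\Lambda,s_\alpha)\cong(T_p\pdiv^\vee,s_{\alpha,p})$ has a point over $\Ok_{\widehat{\cE^{ur}}}$, so it is a $\G$-torsor. As $\G$ is smooth with connected special fiber, this torsor is trivial by Lang's theorem.
\end{proof}

\section{Period domains}

This section contains the main argument. It is independent of \S\S3--4. Analytic spaces are Berkovich spaces over $\breve E$, and a point is called classical if its residue field is finite over $\breve E$.

\subsection{}
Let $\pdiv_0$ be a $p$-divisible group over $k$ of height $2n$ and dimension $n$, with an identification $\D(\pdiv_0)[1/p]=\Lambda_L$. Let $\cM$ be its Rapoport--Zink space over $\Ok_{\breve E}$ \cite[Theorem 2.16]{RZ}. It classifies $p$-divisible groups with a quasi-isogeny from $\pdiv_0$ modulo $p$. On the generic fiber $\cM^\an$, the universal quasi-isogeny gives a horizontal trivialization of the de Rham bundle by $\Lambda_L$. The Hodge filtration then defines the \'etale period map $\pi:\cM^\an\to\Gr^\an$ \cite[5.15--5.17]{RZ}. We write $\Gr^a$ for its image, which is open, and set $\cF^a=\cF^\an\cap\Gr^a$.

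Let $C/\breve E$ be a complete algebraically closed extension. Let $\mathcal{X}_C$ be the associated Fargues--Fontaine curve over $\Q_p$, with its point $i:\Spec C\to\mathcal{X}_C$. Coherent sheaves on $\mathcal{X}_C$ have an additive degree, which for a torsion sheaf is its length. The covariant isocrystal of $\pdiv_0$ defines a vector bundle $\cE$ of degree $n$ with $i^*\cE=\Lambda_C^*$. For $y\in\Gr(C)$, restriction of linear forms to $y$ defines a bundle of degree zero,
$$\cE_y=\ker(\cE\to i_*y^*).$$

\begin{thm}\label{period}
i) The map $\pi:\cM^\an\to\Gr^a$ is a covering: each point of $\Gr^a$ has an open neighborhood whose preimage is a disjoint union of spaces finite \'etale over it.

ii) A point $y\in\Gr(K)$ lies in $\Gr^a$ if and only if it is weakly admissible.

iii) A point $y\in\Gr(C)$ lies over $\Gr^a$ if and only if $\cE_y$ is trivial.

iv) A vector bundle of degree zero on $\mathcal{X}_C$ is trivial if and only if it has no subsheaf of positive degree.
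\end{thm}

For i) see \cite[\S\S4, 6]{dJ2} and \cite[\S7]{Ha}, where $\cM^\an$ is identified with the space of lattices in a $\Q_p$-local system on $\Gr^a$. Part ii) follows from \cite[2.2.6]{Ki1}. Part iii) is due to Faltings and Hartl; in this form it is \cite[Theorem 6.2.1]{SW}. Part iv) is a case of \cite[Th\'eor\`eme 8.2.10]{FF}.

\subsection{}
Call a vector bundle \emph{non-positive} if it has no subsheaf of positive degree.

\begin{lemma}\label{pencil}
Let $\phi_0,\phi_1:\cE\to\mathcal{T}$ be two maps to a torsion sheaf of length $n$. If $\ker\phi_0$ is non-positive, then $\ker(\phi_0+c\phi_1)$ is non-positive for all but at most $n$ elements $c\in\Q_p$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_m\in\Q_p$ be distinct, and let $\cP_j\subset\ker(\phi_0+c_j\phi_1)$ have positive degree. Then $\cP=\bigoplus_j\cP_j$ has degree at least $m$. The $c_j$ are global functions on the curve, so we can define
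$$w_i:\cP\to\cE,\qquad w_i(v_1,\dots,v_m)=\sum_jc_j^iv_j\qquad(i\ge0).$$
From $\phi_0(v_j)=-c_j\phi_1(v_j)$ we get $\phi_0w_i=-\phi_1w_{i+1}$. Define subsheaves $\cP\supset\cQ_m\supset\dots\supset\cQ_0$ by
$$\cQ_m=\ker(\phi_0w_{m-1}),\qquad\cQ_i=\cQ_{i+1}\cap\ker w_i\quad(0\le i<m).$$
The Vandermonde matrix $(c_j^i)$ is invertible, so $\cQ_0=0$.

The map $w_i$ sends $\cQ_{i+1}$ into $\ker\phi_0$. For $i=m-1$ this is the definition of $\cQ_m$, and for $i<m-1$ it holds because $w_{i+1}$ vanishes on $\cQ_{i+1}$. Thus each $\cQ_{i+1}/\cQ_i$ embeds in $\ker\phi_0$, and so $\deg\cQ_m\le0$. Since $\cP/\cQ_m$ embeds in $\mathcal{T}$, we conclude that $m\le\deg\cP\le n$.
\end{proof}

For $\rho\ge0$ let $\eta_\rho\in\A^{1,\an}_K$ be the point given by the seminorm $\sum a_jt^j\mapsto\max|a_j|\rho^j$. The map $\rho\mapsto\eta_\rho$ is continuous, and $\eta_0$ is the origin.

\begin{prop}\label{gauss}
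Let $y_0\in\Gr^a(K)$, and let $\xi$ be an endomorphism of $\Lambda_K$ with $\xi^2=0$. Define $y:\A^1_K\to\Gr$ by $y(t)=(1+t\xi)y_0$. Then $y(\eta_\rho)\in\Gr^a$ for all $\rho\ge0$.
\end{prop}

\begin{proof}
Choose $C\supset K$ and $\tau\in\A^1(C)$ lying over $\eta_\rho$. Let $\phi_0,\phi_1:\cE\to i_*y_{0,C}^*$ be induced by $v\mapsto v|_{y_0}$ and $v\mapsto\tau\,(v\circ\xi)|_{y_0}$ for $v\in\Lambda_C^*$. A linear form $v$ vanishes on $y(t)$ exactly when $v\circ(1+t\xi)$ vanishes on $y_0$. Hence
$$\cE_{y(c\tau)}=\ker(\phi_0+c\phi_1)\qquad(c\in\Q_p).$$
For $c=0$ this bundle is trivial. Since $\Z_p^\times$ is infinite, Lemma \ref{pencil} and Theorem \ref{period} iii), iv) show that $y(c\tau)$ lies over $\Gr^a$ for some $c\in\Z_p^\times$. But $c\tau$ also lies over $\eta_\rho$, since $|\sum a_jc^j\tau^j|=\max|a_j|\rho^j$.
\end{proof}

We obtain the case of the theorem of \cite{GL} which we need.

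\begin{thm}\label{connected}
The space $\cF^a$ is connected if it is non-empty.
\end{thm}

\begin{proof}
Each connected component of $\cF^a$ is open in $\cF^\an$, so it contains a classical point. It therefore suffices to join two points $y_0,y_1\in\cF^a(K)$ by a path.

Let $\Lambda_{\Lbar}=\Lambda^1\oplus\Lambda^0$ be the weight decomposition for $\mu$. Let $U\subset G_{\Lbar}$ be the unipotent radical of the parabolic subgroup stabilizing $\Lambda^0$. It acts trivially on $\Lambda^0$ and on $\Lambda_{\Lbar}/\Lambda^0$, so $(v-1)^2=0$ for $v\in U$. The big cell $U\cdot\Lambda^1$ is open and dense in $\cF$, so some $G(\Lbar)$-translate of it contains both $y_0$ and $y_1$. After enlarging $K$, we thus have $y_1=(1+\xi)y_0$ with $1+\xi\in G(K)$ and $\xi^2=0$. Then $\xi\in\Lie G_K$, and the line $y(t)=\exp(t\xi)y_0=(1+t\xi)y_0$ lies in $\cF$.

By Proposition \ref{gauss}, the $y(\eta_\rho)$ with $0\le\rho\le1$ form a path in $\cF^a$ from $y_0$ to $y(\eta_1)$. The same applies to the line $y(1+t)=(1+t\xi)y_1$. As $\eta_1$ is fixed by $t\mapsto1+t$, this gives a path from $y_1$ to $y(\eta_1)$.
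\end{proof}

\section{Shimura varieties}

\subsection{}
We recall the integral models from \cite[\S\S4.1--4.2]{KP}. Let $\rmK=\rmK_p\rmK^p$ with $\rmK^p$ small. Let $\sS'$ be the Siegel moduli scheme over $\Ok_E$ attached to $V_{\Z_{(p)}}$. It classifies abelian schemes up to prime-to-$p$ isogeny, with a polarization up to $\Z_{(p)}^\times$ whose degree has prescribed $p$-part, and with a level structure away from $p$. This level can be chosen so that $Sh_\rmK(G,X)_E\to\sS'_E$ is a closed immersion. The model $\sS_\rmK$ is the normalization of the closure of the image, and it is finite over $\sS'$.

Put $\sS=\sS_{\rmK_p}(G,X)=\varprojlim_{\rmK^p}\sS_\rmK$. This is the normalization of $\sS_\rmK$ in a Galois cover of the generic fiber with group $\rmK^p$, so $\sS_\rmK(k)=\sS(k)/\rmK^p$. A geometric point $x$ of $\sS$ gives a triple $(\cA_x,\psi_x,\epsilon_x)$, where $\psi_x$ is the polarization and $\epsilon_x:V_{\A_f^p}\xrightarrow{\sim}\widehat V^p(\cA_x)$. An element $h\in G(\A_f^p)$ acts by $\epsilon_x\mapsto\epsilon_xh$.

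The $s_\alpha$ define Hodge cycles on the universal abelian scheme. On the generic fiber these have $p$-adic components $s_{\alpha,p}$ and horizontal de Rham components $s_{\alpha,\mathrm{dR}}$. Any trivialization of de Rham cohomology which takes $s_{\alpha,\mathrm{dR}}$ to $s_\alpha$ takes the Hodge filtration into $\cF$. For $\ell\ne p$ the components $s_{\alpha,\ell}$ extend over $\sS_\rmK$, and $\epsilon_x$ matches $s_\alpha$ with $s_{\alpha,\ell,x}$.

Let $x\in\sS(k)$, and let $\tilde x\in\sS(\Ok_{\Lbar})$ be a lift, which exists by flatness. We use two facts from \cite[\S3.3, \S4.2]{KP}; see also \cite[\S1.2]{KPZ}.
\begin{itemize}
\item[(a)] The crystalline realizations $s_{\alpha,0,x}\in\D(\cA_x)^\otimes$ of the $s_{\alpha,p,\tilde x}$ are Frobenius invariant and independent of $\tilde x$. The Berthelot--Ogus isomorphism $\D(\cA_x)\otimes\Lbar\cong H^1_{\mathrm{dR}}(\cA_{\tilde x,\Lbar})$ takes them to $s_{\alpha,\mathrm{dR},\tilde x}$.
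\item[(b)] There is an isomorphism $(\Lambda_{\Ok_L},s_\alpha)\cong(\D(\cA_x),s_{\alpha,0,x})$. Under it the Hodge filtration of $\D(\cA_x)\otimes k$ is a point of $\loc(k)$.
\end{itemize}
From now on we fix $x$, $\tilde x$ and an isomorphism as in (b). The Frobenius becomes $b\sigma$ with $b\in G(L)$. The Hodge filtration is its kernel modulo $p$, which corresponds to the lattice $p\,\sigma^{-1}(b)^{-1}\Lambda_{\Ok_L}$. Proposition \ref{adm} gives
\begin{equation}\label{bC}
b\in\sigma(\cC).
\end{equation}

\subsection{}
We next define isogeny classes.

\begin{definition}
Let $x'\in\sS(k)$. A \emph{$G$-isogeny} $f:x\to x'$ is a quasi-isogeny $\cA_x\to\cA_{x'}$ which respects the polarizations up to $\Q^\times$, the $s_{\alpha,0}$, and the $s_{\alpha,\ell}$ for all $\ell\neq p$. The \emph{isogeny class} $\mathscr{I}_x$ is the set of $x'$ for which such an $f$ exists. We let $I_x$ be the Zariski closure of the group of $G$-isogenies $x\to x$ in the algebraic group of units of $\mathrm{End}(\cA_x)\otimes\Q$.
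\end{definition}

The conditions on $f$ are Zariski closed, so $I_x(\Q)$ is exactly the group of $G$-isogenies $x\to x$. It maps to $G(\A_f^p)$ by $i\mapsto\epsilon_x^{-1}i\epsilon_x$, and to $G(L)$ by $i\mapsto(i^{-1})^*$.

Hecke correspondences at $p$ produce $G$-isogenies as follows. Let $\tilde z\in\sS(\Ok_{\Lbar})$, and let $U\subset H^1(\cA_{\tilde z,\Lbar},\Q_p)$ be a lattice with $(U,s_{\alpha,p,\tilde z})\cong(\Lambda,s_\alpha)$. Then $U$ is a $G(\Q_p)$-translate of $H^1(\cA_{\tilde z,\Lbar},\Z_p)$. So there are a point $\tilde z_U\in\sS(\Lbar)$ and a quasi-isogeny $\cA_{\tilde z}\to\cA_{\tilde z_U}$ which respects the Hodge cycles, respects the polarizations up to $\Q^\times$, and identifies $H^1(\cA_{\tilde z_U},\Z_p)$ with $U$. Good reduction is invariant under isogeny and $\sS_\rmK\to\sS'$ is finite, so $\tilde z_U\in\sS(\Ok_{\Lbar})$. The quasi-isogeny reduces to a $G$-isogeny.

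\subsection{}
We apply \S5 to $\pdiv_0=\cA_x[p^\infty]$ and, as in \cite{HP}, pull the Shimura variety back to $\cM$. Let $\cM'\subset\cM$ be the locus where the quasi-isogeny has height zero and $\psi_x$ induces an isogeny from the universal $p$-divisible group to its dual. It is a closed formal subscheme by \cite[Proposition 2.9]{RZ}. Modifying $\cA_x$ by the universal quasi-isogeny and transporting $\psi_x$ and $\epsilon_x$ defines a map $\cM'\to\sS'_{\Ok_{\breve E}}$, as in \cite[Chapter 6]{RZ}. By the Serre--Tate theorem, it induces isomorphisms on complete local rings at $k$-points.

Let $Z$ be the generic fiber of the formal scheme $\cM'\times_{\sS'}\sS_\rmK$. It is a closed analytic subspace of $\cM^\an$, because $\sS_\rmK\to\sS'$ is a closed immersion on generic fibers. The tubes in $Z$ of $k$-points are isomorphic to tubes in $\sS_\rmK$, and they contain all classical points. Hence $Z$ is smooth of pure dimension $\dim\cF$. The lift $\tilde x$ defines a point of $Z$, and we let $Z_0$ be the connected component containing it.

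A point of $Z(\Lbar)$ gives a point $\tilde z\in\sS_\rmK(\Ok_{\Lbar})$, with reduction $z$, and a quasi-isogeny $f:\cA_x\to\cA_z$ respecting polarizations. Its image under $\pi$ is the Hodge filtration of $\tilde z$, carried to $\Lambda_{\Lbar}$ by the Berthelot--Ogus isomorphism and $f^*$.

\begin{prop}\label{clopen}
For every point of $Z_0(\Lbar)$, the quasi-isogeny $f$ respects the $s_{\alpha,0}$ and the $s_{\alpha,\ell}$. Moreover $Z_0$ is a connected component of $\pi^{-1}(\cF^a)$.
\end{prop}

\begin{proof}
Over $Z_0$, the universal quasi-isogeny trivializes the $\ell$-adic cohomology of the abelian scheme, as well as its de Rham cohomology with the connection. In these trivializations $s_{\alpha,\ell}$ is locally constant and $s_{\alpha,\mathrm{dR}}$ is horizontal. At $\tilde x$ they equal $s_{\alpha,\ell,x}$ and $s_\alpha$ respectively, the latter by (a). Since $Z_0$ is smooth and connected, these equalities hold everywhere on it. Applying (a) to $\tilde z$ gives the first claim.

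It also follows that $\pi(Z_0)\subset\cF^\an$, so $Z_0$ is a closed analytic subspace of $\pi^{-1}(\cF^a)$. Since $\pi$ is \'etale, both spaces are smooth of pure dimension $\dim\cF$. This gives the second claim.
\end{proof}

\begin{thm}\label{realize}
Let $y\in\cF(\Lbar)$ be weakly admissible for $b\sigma$. There are a point $\tilde z\in\sS(\Ok_{\Lbar})$, with reduction $z$, and a $G$-isogeny $f:x\to z$ such that $f^*$ takes the Hodge filtration of $\tilde z$ to $y$.
\end{thm}

\begin{proof}
By Theorem \ref{period} i), $\cF^a$ is covered by connected open sets over which $\pi^{-1}(\cF^a)$ is a disjoint union of finite \'etale covers. By Proposition \ref{clopen}, each such open set is either contained in $\pi(Z_0)$ or disjoint from it. So $\pi(Z_0)$ is open and closed, and it equals $\cF^a$ by Theorem \ref{connected}.

By Theorem \ref{period} ii) we have $y\in\cF^a(\Lbar)$. As $\pi$ is \'etale, $y$ lifts to $Z_0(\Lbar)$. We take for $\tilde z$ any lift to $\sS$ of the resulting point of $\sS_\rmK(\Ok_{\Lbar})$.
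\end{proof}

\subsection{}
Like the earlier proofs, ours needs the fact that the crystalline tensors separate the points in a fiber of the normalization.

\begin{prop}\label{branch}
Let $x'\in\sS(k)$. If some isomorphism $(\cA_x,\psi_x,\epsilon_x)\cong(\cA_{x'},\psi_{x'},\epsilon_{x'})$ matches $s_{\alpha,0,x}$ with $s_{\alpha,0,x'}$, then $x=x'$.
\end{prop}

This is part of the description of the branches in \cite[Proposition 4.2.2]{KP} and its proof. That proof needs an extra condition on the Hodge embedding, as explained in \cite[\S1.3]{KPZ}, so we include an argument which avoids the condition. The device of lifting a display by smoothness is taken from \cite[\S6]{Zh}.

Let $R_0$ be the complete local ring of $\loc\otimes\Ok_{\breve E}$ at the point given by (b). For a flat complete Noetherian local $\Ok_{\breve E}$-algebra $R$ with residue field $k$, let $\hW(R)$ be Zink's ring. It is a henselian local ring, and Dieudonn\'e displays over it classify $p$-divisible groups over $R$ \cite{Zi}. We use three facts from \cite{KP} which do not depend on the extra condition.
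\begin{itemize}
\item[(c)] There is a $\G$-torsor $\mathcal{H}$ over $\hW(R_0)$ with the following property. Given a local map $y:R_0\to R$, the points $\Psi\in\mathcal{H}(\hW(R))$ are the display structures on $\Lambda\otimes\hW(R)$ with Hodge filtration $y$ whose Frobenius fixes the $s_\alpha$ \cite[3.1.5, 3.2.11]{KP}.
\item[(d)] For $R=\Ok_K$, the Berthelot--Ogus isomorphism of such a display respects the $s_\alpha$ \cite[proof of 3.2.13]{KP}.
\item[(e)] The $p$-divisible group of any lift of $x$ to $\sS_\rmK(\Ok_K)$ comes from such a pair $(y,\Psi)$, compatibly with the isomorphism fixed in (b) \cite[3.3.8]{KP}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{branch}]
It suffices to prove equality in each $\sS_\rmK$. Identify $\cA_{x'}$ with $\cA_x$ and choose a lift $\tilde x'$ of $x'$. By (e), $\tilde x$ and $\tilde x'$ give pairs $(y,\Psi)$ and $(y',\Psi')$ over some $\Ok_K$ which agree over $k$. Together they form a pair over $R'=\Ok_K\times_k\Ok_K$. Extend $R_0\to R'$ to a surjection $R=R_0[[t_1,t_2]]\to R'$. Since $\mathcal{H}$ is smooth, $(\Psi,\Psi')$ lifts to $\mathcal{H}(\hW(R))$. We obtain a deformation of $\pdiv_0$ over $R$.

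Let $Y\subset\cM^\an$ be the image of the generic fiber of $\Spf R$. It contains the points defined by $\tilde x$ and $\tilde x'$. It is connected because $R$ is normal \cite[7.3.5]{dJ1}. By (d) and the density of classical points, it lies in $\pi^{-1}(\cF^a)$. Thus $Y\subset Z_0$ by Proposition \ref{clopen}.

The set $Y$ also lies in the tube of the base point of $\cM$. The intersection of this tube with $Z$ is the disjoint union of the open tubes of those points of $\sS_\rmK(k)$ which have the same image in $\sS'$ as $x$. Since $Y$ is connected, $\tilde x$ and $\tilde x'$ have the same reduction in $\sS_\rmK$.
\end{proof}

\subsection{}
We can now describe the isogeny class.

\begin{proof}[Proof of Theorem \ref{main} i)]
Let $\widetilde{\mathscr{I}}_x$ be the set of pairs $(x',f)$, where $f:x\to x'$ is a $G$-isogeny. The group $I_x(\Q)$ acts on it by $f\mapsto fi^{-1}$, with quotient $\mathscr{I}_x$. Given $(x',f)$, fact (b) for $x'$ shows that $f^*\D(\cA_{x'})=g\Lambda_{\Ok_L}$ for a unique $g\in G(L)/\G(\Ok_L)$. Then \eqref{bC} for $x'$ says that $g\in X(\sigma(\{\mu\}),b)$. Putting $h=\epsilon_x^{-1}f^{-1}\epsilon_{x'}$, we obtain a map
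\begin{equation}\label{inv}
\widetilde{\mathscr{I}}_x\to X(\sigma(\{\mu\}),b)\times G(\A_f^p),\qquad(x',f)\mapsto(g,h),
\end{equation}
which is equivariant for $I_x(\Q)$ and $G(\A_f^p)$. We show that it is bijective.

Suppose $(x',f')$ and $(x'',f'')$ have the same image. Then $f''f'^{-1}$ is an isomorphism on $p$-divisible groups, and it matches the level structures and the tensors. It matches the polarizations up to a rational number, which is a $p$-adic unit by comparison of degrees. So $x'=x''$ by Proposition \ref{branch}. Also $f'=f''$, since the two agree on $\widehat V^p$. This proves injectivity.

Now let $g\in X(\sigma(\{\mu\}),b)$, and apply Proposition \ref{lift} to $g^{-1}b\sigma(g)$. We get a $p$-divisible group $\pdiv$ over $\Ok_K$, and $g$ identifies $\D(\pdiv_k)$ with $g\Lambda_{\Ok_L}\subset(\Lambda_L,b\sigma)$. The Hodge filtration of $\pdiv$ becomes a weakly admissible point $y\in\cF(K)$. Take $\tilde z$ and $f$ as in Theorem \ref{realize}. Then $f^*$ identifies the filtered isocrystals of $\cA_{\tilde z}$ and $\pdiv$, together with their tensors.

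As $D_{\mathrm{cris}}$ is fully faithful, this makes $U=T_p\pdiv^\vee$ a lattice in $H^1(\cA_{\tilde z,\Lbar},\Q_p)$. By Proposition \ref{lift} ii) we have $(U,s_{\alpha,p,\tilde z})\cong(\Lambda,s_\alpha)$, so we can form $\tilde z_U$ as in \S6.2. Its $p$-divisible group is $\pdiv$, by Tate's full faithfulness theorem. The reduction $z_U$, with the composite $G$-isogeny $x\to z\to z_U$, therefore maps to $(g,h)$ for some $h$. By $G(\A_f^p)$-equivariance, \eqref{inv} is surjective.

It follows that $\mathscr{I}_x\cong I_x(\Q)\backslash X(\sigma(\{\mu\}),b)\times G(\A_f^p)$. Since $\mathscr{I}_x$ is a $G(\A_f^p)$-stable subset of $\sS(k)=\varprojlim\sS(k)/\rmK^p$, it equals $\varprojlim\mathscr{I}_x/\rmK^p$. This is the asserted bijection.

It remains to check the two other actions. Let $(x',f)$ map to $(g,h)$, and let $\Phi$ be the $q$-Frobenius of $\sS(k)$. The data attached to $\Phi(x')$ are the pullbacks by $\sigma^r$ of those attached to $x'$. So the relative Frobenius of $\cA_{x'}$ is a $G$-isogeny $x'\to\Phi(x')$ which respects the level structures. Its composite with $f$ maps to
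$$\bigl(b\sigma(b)\cdots\sigma^{r-1}(b)\sigma^r(g),\,h\bigr),$$
which is the usual Frobenius operator on the right side of \eqref{inv}. Finally, $\zeta\in Z_G(\Q_p)$ sends a lift $\tilde x'$ of $x'$ to $\tilde x'_U$, where $U=\zeta H^1(\cA_{\tilde x',\Lbar},\Z_p)$. The crystalline comparison isomorphism respects the tensors, so it commutes with the central element $\zeta$. Hence the reduction of $\tilde x'_U$ corresponds to $(\zeta g,h)$.
\end{proof}

\section{Lifting to special points}

We apply Theorem \ref{realize} to a filtration fixed by a maximal torus of $I=I_x$. For this we need to know that such a torus is large enough, and that it fixes a weakly admissible filtration.

\subsection{}
The first point follows from Kisin's version \cite[\S2.1]{Ki3} of Tate's finiteness argument.

\begin{prop}\label{rank}
The group $I$ is connected and reductive, of the same absolute rank as $G$.
\end{prop}

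\begin{proof}
By positivity of the Rosati involution, $I(\R)$ is compact modulo scalars, so $I$ is reductive. Choose $m$ such that the image of $x$ in $\sS_\rmK$ is defined over $\F_{q^m}$. The Frobenius endomorphism of $\cA_x$ over this field is an element $\gamma\in I(\Q)$, and $\Phi^m(x)=x\cdot(\gamma_\ell)_{\ell\ne p}$ with $(\gamma_\ell)=\epsilon_x^{-1}\gamma\epsilon_x\in\rmK^p$. After replacing $m$ by a multiple, $\gamma$ is central in $\mathrm{End}(\cA_x)\otimes\Q$ and the Zariski closure of $\gamma^\Z$ is a torus.

Choose $\ell\ne p$ such that $G$ and the characteristic polynomial of $\gamma$ both split over $\Q_\ell$. The centralizer $I_\ell$ of $\gamma_\ell$ in $G_{\Q_\ell}$ is then the centralizer of a split torus. So it is split, connected and reductive, of the same rank as $G$. It contains $I_{\Q_\ell}$, and we claim that the two are equal.

For $h\in I_\ell(\Q_\ell)$, the image of $xh$ in $\sS_\rmK(k)$ is fixed by $\Phi^m$, so it lies in the finite set $\sS_\rmK(\F_{q^m})$. If $xh$ and $xh'$ have the same image, then $h\in I(\Q)h'\rmK^p$. Hence $I_\ell(\Q_\ell)=I(\Q)\Omega$ for a compact set $\Omega\subset I_\ell(\Q_\ell)$. A regular function on $I_{\Q_\ell}\backslash I_\ell$ is therefore bounded on $I_\ell(\Q_\ell)$. A bounded Laurent polynomial on $\Q_\ell^\times$ is constant, so the function is right invariant under a split maximal torus and its root groups. These generate $I_\ell$, so the function is constant. But $I_{\Q_\ell}\backslash I_\ell$ is affine, because $I$ is reductive. Thus it is a point.
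\end{proof}

\subsection{}
Now assume that $G_{\Q_p}$ is quasi-split, and write $G$ for it in this subsection. Fix a maximal torus $T_0$ and a Borel subgroup containing it, both over $\Q_p$. Let $\Delta$ be the set of simple absolute roots, and take $\mu\in X_*(T_0)$ dominant. For a cocharacter $\lambda$ of a $\Q_p$-torus, $\overline\lambda$ denotes the average of its $\Gamma$-orbit.

We use the following notions from \cite{Ko2}. Let $\nu$ be the Newton cocharacter of $b$, and let $J_b$ be the $\sigma$-centralizer of $b$. This is a group over $\Q_p$, and $J_{b,L}$ is the centralizer of $\nu$ in $G_L$, with Frobenius $\mathrm{Ad}(b)\circ\sigma$. The rational cocharacter $\nu$ is central in $J_b$ and defined over $\Q_p$. If $b$ lies in a Levi subgroup $M$ over $\Q_p$, it has a Kottwitz invariant $\kappa_M(b)\in\pi_1(M)_\Gamma$, with the same image as $\nu$ in $\pi_1(M)_\Gamma\otimes\Q$.

By \eqref{bC}, $b$ is $\sigma$-conjugate to the element $\sigma^{-1}(b)$ of $\cC$. Mazur's inequality, which is the ``only if'' half of \cite[Theorem A]{He}, therefore gives $[b]\in B(G,\{\mu\})$. This means that $\kappa_G(b)$ is the image of $\mu$, and that $\overline\mu-\nu_{\mathrm{dom}}$ is a non-negative combination of simple coroots, where $\nu_{\mathrm{dom}}$ is the dominant conjugate of $\nu$.

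The next lemma is a case of the converse to Mazur's inequality; compare \cite{Ga}. Since $\mu$ is minuscule, it has a direct proof.

\begin{lemma}\label{roots}
Suppose $b\in M(L)$ for a standard Levi subgroup $M$ over $\Q_p$, and that $\nu$ is central in $M$ and dominant for $G$. Then some Weyl conjugate $\lambda\in X_*(T_0)$ of $\mu$ has image $\kappa_M(b)$ in $\pi_1(M)_\Gamma$.
\end{lemma}

\begin{proof}
Let $\Delta_M\subset\Delta$ be the simple roots of $M$, and let $\beta_1,\dots,\beta_s$ represent the $\Gamma$-orbits in $\Delta\smallsetminus\Delta_M$. The classes of the $\beta_j^\vee$ form a basis of the kernel of $\pi_1(M)_\Gamma\to\pi_1(G)_\Gamma$. So each Weyl conjugate $\lambda$ of $\mu$ determines integers $n_j$ with
$$\lambda-\kappa_M(b)=\sum_jn_j\beta_j^\vee\quad\text{in }\pi_1(M)_\Gamma.$$
Then $\overline\lambda-\nu\equiv\sum_jn_j\overline{\beta_j^\vee}$ modulo $\Q\Delta_M^\vee$. For $\lambda=\mu$ all $n_j$ are non-negative, by Mazur's inequality. Among the conjugates with all $n_j\ge0$, choose $\lambda$ minimal for the order defined by the positive coroots.

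Let $\Delta'$ be the union of $\Delta_M$ and the orbits of those $\beta_j$ with $n_j>0$. If $\langle\beta,\lambda\rangle>0$ for some $\beta\in\Delta'$, then $s_\beta\lambda=\lambda-\beta^\vee$ because $\lambda$ is minuscule, and this contradicts minimality. So $\langle\beta,\lambda\rangle\le0$ for all $\beta\in\Delta'$. Since $\Delta'$ is $\Gamma$-stable and $\nu$ is dominant, we get $\langle\beta,\overline\lambda-\nu\rangle\le0$ for all $\beta\in\Delta'$. But $\overline\lambda-\nu$ lies in the span of the coroots of $\Delta'$, and the inverse of a Cartan matrix has non-negative entries. Hence all its coefficients are $\le0$, and every $n_j$ is zero.
\end{proof}

Versions of the following statement appear in \cite{LR}, \cite[2.2.2]{Ki3}, \cite[\S9]{Zh} and \cite[\S1.1]{KMS}.

\begin{prop}\label{fixed}
Every maximal torus $T\subset J_b$ over $\Q_p$ fixes a weakly admissible point of $\cF(\Lbar)$.
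\end{prop}

\begin{proof}
We first find $\lambda_T\in X_*(T)$ in the class $\{\mu\}$ with $\overline\lambda_T=\nu$. Let $S\subset T$ be the maximal split subtorus, so that $\nu\in X_*(S)_\Q$. Put $\chi=m\nu+\chi_0\in X_*(S)$, with $\chi_0$ generic and $m$ large and divisible. Then $\chi$ and $S_L$ have the same centralizer in $G_L$, and any weight of $S_L$ on $\Lie G_L$ which is positive on $\chi$ is non-negative on $\nu$.

The proposition is invariant under $\sigma$-conjugation of $b$ by $G(L)$. So we may assume that $\chi$ is a dominant cocharacter of $T_0$. Then $\sigma(\chi)=b^{-1}\chi b$ is dominant and conjugate to $\chi$, hence equal to $\chi$. The centralizer $M$ of $\chi$ is thus a standard Levi subgroup over $\Q_p$ containing $b$. It contains $T_L$, its center contains $S_L$, and $\nu$ is dominant.

Take $\lambda$ as in Lemma \ref{roots}, and let $\lambda_T\in X_*(T)$ be an $M(\Lbar)$-conjugate of it. Since $b\in M(L)$, the map $X_*(T)\to\pi_1(M)$ is $\Gamma$-equivariant. So $\overline\lambda_T$ and $\nu$ have the same image in $\pi_1(M)_\Q^\Gamma\cong\pi_1(M)_\Gamma\otimes\Q$. Both lie in $X_*(S)_\Q$, which injects into $\pi_1(M)_\Q$ because $S_L$ is central. Hence $\overline\lambda_T=\nu$.

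The weight one space $y\in\cF(\Lbar)$ of $\lambda_T$ is fixed by $T$. Let $N\subset\Lambda_L$ be a $T$-stable sub-isocrystal. The character $\delta$ by which $T$ acts on $\det N$ is defined over $\Q_p$, so the Hodge and Newton numbers of $N$ satisfy
$$t_H(N)=\langle\delta,\lambda_T\rangle=\langle\delta,\overline\lambda_T\rangle=\langle\delta,\nu\rangle=t_N(N).$$
This applies to $\Lambda_L$ itself. It also applies to the first step of the Harder--Narasimhan filtration of $(\Lambda_L,b\sigma,y)$, which is stable under the Zariski dense subgroup $T(\Q_p)$ of $T$. Therefore $y$ is weakly admissible.
\end{proof}

\subsection{}
We now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main} ii)]
Let $T\subset I$ be a maximal torus over $\Q$. The action on the Dieudonn\'e module embeds $I_{\Q_p}$ in $J_b$, and by Proposition \ref{rank} the image of $T_{\Q_p}$ is a maximal torus. Let $y$ be given by Proposition \ref{fixed}, and let $\tilde z$ and $f$ be given by Theorem \ref{realize}. The reduction $z$ lies in $\mathscr{I}_x$. We show that $\tilde z$ is special.

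Through $f$, the torus $T$ acts on $\cA_z$ by $G$-isogenies which preserve the Hodge filtration of $\tilde z$. A quasi-endomorphism preserving the Hodge filtration lifts \cite[Theorem 3.15]{BO}, so $T$ acts faithfully on $\cA_{\tilde z}$ up to isogeny. This action fixes the $s_{\alpha,\ell,\tilde z}$.

Choose an embedding $\Lbar\to\mathbb{C}$ over the reflex field, and a point $h\in X$ over $\tilde z$. The rational homology of $\cA_{\tilde z,\mathbb{C}}$ with its Hodge cycles is then $(V,s_\alpha)$, with the Hodge structure $h$. By comparison with $\ell$-adic homology, the action of $T$ on $V$ fixes the $s_\alpha$. So it embeds $T$ in $G$ over $\Q$, and the image is a maximal torus by Proposition \ref{rank}. As $T$ acts by automorphisms of the Hodge structure, it commutes with $h$. Therefore $h$ factors through $T_\R$, and $\tilde z$ is special.
\end{proof}

\end{document}
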